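\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\J}{{\mathscr J}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\calL}{{\mathscr L}}
\renewcommand{\O}{\Omega}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\g}{\gamma}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\nnn}{|\!|\!|}
\newcommand{\Xp}{X_{1-\frac1p,p}}
\newcommand{\Xh}{X_{\frac12}}
\newcommand{\Dom}{\mathsf{D}}

\begin{document}

\title[A short proof of maximal $L^p$-regularity]
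{A short proof of maximal $L^p$-regularity for stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van Neerven, Veraar and Weis on the equation
$$dU+AU\,dt=[F(t,U)+f]\,dt+[B(t,U)+b]\,dW_H,\qquad U(0)=u_0,$$
where the random operator $A$ has a bounded $H^\infty$-calculus of angle less than $\frac12\pi$. The theorem provides a unique strong solution with paths in
$$L^p(0,T;\Dom(A))\cap C([0,T];\Dom_A(1-\tfrac1p,p)).$$
We keep the class of Banach spaces, the range of $p$ and the smallness condition on the Lipschitz constants, and we prove the underlying linear estimates as well. Deterministic and stochastic maximal regularity come from one integration by parts, and the maximal estimate in the trace space then follows from Doob's inequality. Fourier multipliers, the operator-valued functional calculus and fractional regularity in time are not needed.
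\end{abstract}

\subjclass[2020]{Primary: 60H15; Secondary: 35B65, 46B09, 47A60, 47D06}
\keywords{Maximal $L^p$-regularity, stochastic evolution equations, $R$-boundedness, $H^\infty$-calculus, maximal estimates}

\maketitle

\section{Introduction}

Maximal regularity estimates make it possible to solve parabolic equations whose nonlinear terms have the same order as the linear part. For second order stochastic equations on $\R^d$, an $L^p$-theory of this kind is due to Krylov \cite{Kry}. Its operator-theoretic counterpart was developed by van Neerven, Veraar and Weis \cite{NVWsmr, NVW} and has since found many applications (see \cite{AV}).

The main result of \cite{NVW}, Theorem 4.5 there, concerns the problem
\begin{equation}\tag{SE}\label{SE}
\left\{\begin{aligned}
dU(t)+AU(t)\,dt&=[F(t,U(t))+f(t)]\,dt\\
&\qquad+[B(t,U(t))+b(t)]\,dW_H(t),\qquad t\in[0,T],\\
U(0)&=u_0,
\end{aligned}\right.
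\end{equation}
in a UMD space $X_0$ with type $2$. The operator $A$ may be random, has domain $X_1$, and admits a bounded $H^\infty$-calculus of angle $<\frac12\pi$. Suppose that a certain family $\J$ of stochastic averaging operators is $R$-bounded, and that the top order Lipschitz constants of $F$ and $B$ are small. Then \eqref{SE} is well posed, and the paths of its solution lie in
$$L^p(0,T;X_1)\cap C([0,T];(X_0,X_1)_{1-\frac1p,p}).$$
The condition on $\J$ holds if $X_0$ is a closed subspace of $L^q$, $2\le q<\infty$, and $2<p<\infty$. It was recently shown in \cite{LNVW} that it cannot be dropped.

The shortest proof that we have been able to assemble from the literature has four parts.
\begin{enumerate}[(a)]
\item Stochastic maximal regularity. The first proof \cite{NVWsmr} uses square functions and the Poisson formula on a sector. The later proof in \cite{NVWsurvey} applies the operator-valued $H^\infty$-calculus of \cite{KW} to a holomorphic family of stochastic convolution operators, whose $R$-boundedness has first to be derived from that of $\J$.
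\item Deterministic maximal regularity, which is taken from harmonic analysis in UMD spaces \cite{DV, KW, We}.
\item Continuity in the trace space. For $p>2$ one proves sharp fractional regularity in time, by factorisation and a study of the operator $d/dt+A$, and then applies an anisotropic trace theorem \cite{NVWsmr, ALV}; see also the account in \cite[Section 1.1]{EV}. The case $p=2$ is treated separately \cite{VW, VvW}.
\item A fixed point argument on short intervals, followed by localisation, gluing, and the identification of mild and strong solutions \cite{NVW}.
\end{enumerate}
In this paper we replace each part by a direct argument. The theorem is stated as Theorem \ref{thm:main}. Apart from elementary facts on stochastic integrals, semigroups and Rademacher sums, its proof uses only the textbook descriptions \eqref{eq:half} and \eqref{eq:trace} of two interpolation spaces.

\subsection{The method}

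\subsubsection{The stochastic convolution}
Let $S$ be the semigroup generated by $-A$. The solution of $dU+AU\,dt=dZ$, $U(0)=0$, can be written as
\begin{equation}\label{eq:intro}
U(t)=\int_0^\infty AS(\delta)\,[Z(t)-Z(t-\delta)]\,d\delta .
\end{equation}
This is integration by parts, in a form that Pronk and Veraar \cite{PV} used for equations with adapted drift. Our observation is that, when $Z$ is a stochastic integral, its increments are exactly the operators in $\J$, up to normalisation. The randomisation argument at the heart of \cite{KW}, which takes three lines (Lemma \ref{lem:signs}), therefore applies to \eqref{eq:intro} as it stands. This gives (a).

\subsubsection{The deterministic convolution}
When $Z$ is a Lebesgue integral, its increments are ordinary moving averages. These can be recovered from the stochastic averages by multiplying with the sign of a Brownian increment and taking expectations. Hence they are $R$-bounded too (Lemma \ref{lem:IJ}), and the proof of (a) also proves (b).

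\subsubsection{Continuity in the trace space}
The trace norm of $U(t)$ is equivalent to the norm of $r\mapsto AS(r-t)U(t)$ in $L^p(t,\infty;X_0)$. For a stochastic convolution we have
$$AS(r-t)U(t)=\E(AU(r)\,|\,\F_t),$$
so Doob's inequality reduces (c) to (a), for all $p\ge2$ at once. The same martingale is used by Veraar and van Winden \cite[Proposition 2.1]{VvW}. They combine it with square function estimates to bound $\sup_t\|U(t)\|$ in a Hilbert space, which corresponds to the case $p=2$.

\subsubsection{The nonlinear problem}
We use the fixed point map and the two-term norm of \cite{NVW}, and insert an exponential weight in the manner of Bielecki \cite{Bie}. The map is then a contraction on the whole of $[0,T]$, with no loss in the smallness condition. Initial values without moments are handled by rescaling the equation.

\section{Preliminaries}

We fix $p\in[2,\infty)$, a probability space $(\O,\mathscr A,\P)$ with a filtration $\F=(\F_t)_{t\ge0}$, and an $\F$-cylindrical Brownian motion $W_H$ in a real Hilbert space $H\ne\{0\}$ (for $H=\{0\}$ see Remark \ref{rem:H0}). As usual, the null sets are included in $\F_0$. Real Banach spaces are complexified where spectral theory is involved.

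We write $L^p_\F(\R_+\times\O;Y)$ for the space of adapted elements of $L^p(\R_+\times\O;Y)$, and we work with progressively measurable representatives. The {\em adapted step processes}, that is, the linear combinations of processes $\one_{(s,t]\times\Gamma}\,y$ with $\Gamma\in\F_s$ and $y\in Y$, are dense in this space. Constants implied by $\lesssim$ and $\eqsim$ never depend on $\omega\in\O$.

\subsection{Stochastic integration}
Let $X$ be a UMD space with type $2$, and let $\g(H,X)$ be the space of $\g$-radonifying operators from $H$ to $X$. The finite rank operators $H\otimes X$ are dense in it, $\|h\otimes x\|_{\g(H,X)}=\|h\|\|x\|$, and each $P\in\calL(X)$ acts on it by composition, with norm at most $\|P\|$. For adapted $G$ with paths in $L^2(\R_+;\g(H,X))$, the integral $\int_0^\cdot G\,dW_H$ is a continuous local martingale, and
\begin{equation}\label{eq:BDG}
\E\sup_{t\ge0}\Big\|\int_0^tG\,dW_H\Big\|^p\lesssim\E\|G\|^p_{L^2(\R_+;\g(H,X))}.
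\end{equation}
It commutes with stopping and with bounded $\F_0$-measurable operators. For these facts see \cite{NVWumd, NVWsurvey}.

For $\delta>0$ we define the averages
$$I(\delta)g(t):=\frac1\delta\int_{(t-\delta)\vee0}^tg(s)\,ds,\qquad
J(\delta)G(t):=\frac1{\sqrt\delta}\int_{(t-\delta)\vee0}^tG(s)\,dW_H(s).$$
By Young's inequality and \eqref{eq:BDG}, the family $\I=\{I(\delta):\delta>0\}$ is uniformly bounded on $L^p(\R_+;X)$, and $\J=\{J(\delta):\delta>0\}$ is uniformly bounded from $L^p_\F(\R_+\times\O;\g(H,X))$ to $L^p(\R_+\times\O;X)$. The two families are always understood to act between these spaces.

\subsection{$R$-boundedness}
Let $(r_n)$ be independent uniform random signs on a separate probability space, with expectation $\E_r$. A family $\mathscr T\subseteq\calL(Y_1,Y_2)$ is {\em $R$-bounded} if there is a constant $R$ such that
$$\E_r\Big\|\sum_nr_nT_ny_n\Big\|^p\le R^p\,\E_r\Big\|\sum_nr_ny_n\Big\|^p$$
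for all finite choices of $T_n\in\mathscr T$ and $y_n\in Y_1$. The best constant is denoted by $R(\mathscr T)$. By the Kahane--Khintchine inequalities, the usual definition with second moments is equivalent. Kahane's contraction principle states that $\E_r\|\sum_nr_na_ny_n\|^p\le\E_r\|\sum_nr_ny_n\|^p$ for $a_n\in[-1,1]$. Both facts can be found in \cite[Chapter 6]{HNVW}.

The first lemma is the randomisation argument of Kalton and Weis \cite{KW}.

\begin{lemma}\label{lem:signs}
Let $\mathscr T\subseteq\calL(Y_1,Y_2)$ be $R$-bounded. Let $(P_n)$ and $(Q_n)$ be finite sequences in $\calL(Y_1)$ and $\calL(Y_2)$ such that $\|\sum_n\pm P_n\|\le M$ and $\|\sum_n\pm Q_n\|\le M$ for all choices of signs. Then
$\|\sum_nQ_nT_nP_n\|\le M^2R(\mathscr T)$ for all $T_n\in\mathscr T$.
\end{lemma}

\begin{proof}
Since the $r_n$ are orthonormal, for $y\in Y_1$ we have
$$\sum_nQ_nT_nP_ny=\E_r\Big[\Big(\sum_mr_mQ_m\Big)\sum_nr_nT_nP_ny\Big].$$
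The norm of this vector is at most $MR(\mathscr T)(\E_r\|\sum_nr_nP_ny\|^p)^{1/p}\le M^2R(\mathscr T)\|y\|$.
\end{proof}

The second lemma is a relative of the known $R$-boundedness of the evaluation maps on $\g(H,X)$ (see \cite[Chapter 9]{HNVW}).

\begin{lemma}\label{lem:IJ}
If $\J$ is $R$-bounded, then so is $\I$, and $R(\I)\le\sqrt{\pi/2}\,R(\J)$.
\end{lemma}

\begin{proof}
Fix a unit vector $h\in H$ and let $\beta=W_H(\cdot)h$, a standard Brownian motion. Given $t,\delta>0$, let $D=((t-\delta)\vee0,t]$, let $\xi$ be the increment of $\beta$ over $D$, and put
$$\eta_\delta(t):=\sqrt{|D|/\delta}\;\operatorname{sign}\xi\in[-1,1].$$
Let $g\in L^p(\R_+;X)$ have mean value $\bar g$ on $D$. The centred Gaussian variable $\int_D(g-\bar g)\,d\beta$ is uncorrelated with $\xi$, hence independent of it. Therefore
$\E[\operatorname{sign}\xi\int_Dg\,d\beta]=\bar g\,\E|\xi|=\bar g\sqrt{2|D|/\pi}$, which means that
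$$I(\delta)g=\sqrt{\pi/2}\;\E\big[\eta_\delta\,J(\delta)(h\otimes g)\big].$$
Here $g\mapsto h\otimes g$ is an isometry, and $\E$ is a contraction from $L^p(\R_+\times\O;X)$ to $L^p(\R_+;X)$. By the contraction principle, applied at each point $(t,\omega)$, the multiplications by $\eta_\delta$ have $R$-bound at most $1$ on $L^p(\R_+\times\O;X)$. The result follows by composition.
\end{proof}

\section{Maximal $L^p$-regularity for the linear problem}\label{sec:linear}

\subsection{The operator $A$}
In this section we make the following assumptions.
\begin{enumerate}
\item[(HX)] The Banach space $X_0$ is UMD and has type $2$. The Banach space $X_1$ embeds into $X_0$ continuously and densely.
\item[(HA)] The map $A:\O\to\calL(X_1,X_0)$ is strongly $\F_0$-measurable. There are $\sigma\in(0,\frac12\pi)$ and $C\ge1$ such that every $A(\omega)$, as an operator in $X_0$ with domain $X_1$, has a bounded $H^\infty$-calculus on $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$ with
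$$\|\varphi(A(\omega))\|\le C\|\varphi\|_\infty,\qquad\varphi\in H^\infty(\Sigma_\sigma),$$
and is invertible with
\begin{equation}\label{eq:graph}
C^{-1}\|x\|_{X_1}\le\|A(\omega)x\|_{X_0}\le C\|x\|_{X_1},\qquad x\in X_1.
\end{equation}
\end{enumerate}
We put $S(t)=e^{-tA}$, $\Xh=[X_0,X_1]_{\frac12}$ and $\Xp=(X_0,X_1)_{1-\frac1p,p}$. The resolvent of $A$ is strongly $\F_0$-measurable, and hence so are the functions of $A$ used below. We need three standard consequences of (HA).

First, for $\alpha>0$ let $\varphi_\alpha(z)=z^\alpha e^{-z/2}$. On $\Sigma_\sigma$ we have $|\varphi_\alpha(z)|\lesssim\min\{|z|^\alpha,|z|^{-\alpha}\}$, so $\sum_{n\in\mathbb Z}|\varphi_\alpha(2^nz)|$ is bounded there. Consequently, for all choices of signs,
\begin{equation}\label{eq:uncond}
\Big\|\sum_{|n|\le N}\pm\varphi_\alpha(2^nsA)\Big\|_{\calL(X_0)}\le M_\alpha,\qquad s>0,\ N\ge0.
\end{equation}
The case $N=0$ gives $\|A^\alpha S(t)\|_{\calL(X_0)}\lesssim t^{-\alpha}$.

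Second, $\|A^{is}\|\le Ce^{\sigma|s|}$ for $s\in\R$. By the three lines lemma this implies $\Xh=\Dom(A^{\frac12})$ and
\begin{equation}\label{eq:half}
\|A^{\frac12}x\|_{X_0}\eqsim\|x\|_{\Xh},
\end{equation}
with constants depending only on $C$ and $\sigma$ (see \cite[Theorem 1.15.3]{Tr}). In particular, $\Xh$ and $X_1$ are isomorphic to $X_0$, so \eqref{eq:BDG} holds in these spaces.

Third, as in \cite[Theorem 1.14.5]{Tr},
\begin{equation}\label{eq:trace}
\|x\|_{\Xp}^p\eqsim\int_0^\infty\|AS(r)x\|_{X_0}^p\,dr .
\end{equation}
Indeed, the left-hand side equals $\int_0^\infty k(t)^p\,dt$, where $k(t)$ is the infimum of $t^{-1}\|x_0\|_{X_0}+\|x_1\|_{X_1}$ over all decompositions $x=x_0+x_1$. We have
$$\|AS(t)x\|_{X_0}\lesssim k(t)\lesssim\frac1t\int_0^t\|AS(r)x\|_{X_0}\,dr+\|AS(t)x\|_{X_0},$$
the second bound by the choice $x_1=S(t)x$. Now apply Hardy's inequality.

\subsection{The linear estimate}
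We consider the equation
\begin{equation}\label{eq:lin}
U(t)+\int_0^tAU(s)\,ds=u_0+\int_0^tg(s)\,ds+\int_0^tG(s)\,dW_H(s)
\end{equation}
and the convolutions
$$S*g(t)=\int_0^tS(t-s)g(s)\,ds,\qquad S\diamond G(t)=\int_0^tS(t-s)G(s)\,dW_H(s).$$

\begin{theorem}\label{thm:lin}
Assume {\rm(HX)} and {\rm(HA)}, and let $\J$ be $R$-bounded for $X=X_0$. Let $u_0\in L^p_{\F_0}(\O;\Xp)$, $g\in L^p_\F(\R_+\times\O;X_0)$ and $G\in L^p_\F(\R_+\times\O;\g(H,\Xh))$. Then
$$U:=Su_0+S*g+S\diamond G$$
has a version with continuous paths in $\Xp$. This version satisfies \eqref{eq:lin}, and
\begin{equation}\label{eq:linest}
\|U\|_{L^p(\R_+\times\O;X_1)}+\Big(\E\sup_{t\ge0}\|U(t)\|_{\Xp}^p\Big)^{\frac1p}\lesssim\|u_0\|+\|g\|+\|G\|,
\end{equation}
where the data are normed in the three spaces just named.
\end{theorem}

\begin{proof}
By \eqref{eq:trace}, the map $x\mapsto AS(\cdot)x$ embeds $\Xp$ isomorphically into $L^p(\R_+;X_0)$, and it turns $S$ into the left translation semigroup. This proves all assertions for the term $Su_0$, so we may take $u_0=0$. In Steps 1--3 we assume that $g$ and $G$ are adapted step processes with values in $X_1$ and $H\otimes X_1$, respectively.

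\smallskip
{\em Step 1:} The representation formula.

Let $Z(t)=\int_0^tg\,ds+\int_0^tG\,dW_H$ for $t\ge0$, and $Z(t)=0$ for $t<0$. The paths of $Z$ are continuous in a finite-dimensional subspace of $X_1$. For $x\in X_1$, the function $s\mapsto S(t-s)x$ is $\F_0$-measurable and of class $C^1$ in $X_0$. Hence $U(t)=\int_0^tS(t-s)\,dZ(s)$ is a limit of Riemann sums, and summation by parts gives
\begin{equation}\label{eq:ibp}
U(t)=Z(t)-\int_0^tS(\delta)AZ(t-\delta)\,d\delta .
\end{equation}
We use the right-hand side as our version of $U$. By \eqref{eq:trace}, the norm of $S(\delta)$ from $X_0$ to $\Xp$ is $\lesssim\delta^{-1+1/p}$. Thus $U$ is continuous in $\Xp$, by dominated convergence. The function $y=S*Z$ is the classical solution of $y'+Ay=Z$, $y(0)=0$, and \eqref{eq:ibp} says that $U=y'$. Therefore
\begin{equation}\label{eq:weak}
U(t)+A\int_0^tU(s)\,ds=Z(t).
\end{equation}

Since $\int_0^\infty S(\delta)Ax\,d\delta=x$ for $x\in X_1$, formula \eqref{eq:ibp} is the same as \eqref{eq:intro}, that is,
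\begin{equation}\label{eq:rep}
U=\int_0^\infty AS(\delta)\big[\delta\,I(\delta)g+\delta^{\frac12}J(\delta)G\big]\,d\delta .
\end{equation}
The expression in brackets has norm $O(\delta+\delta^{1/2})$ in $L^p(\R_+\times\O;X_1)$. Also $\|AS(\delta)\|_{\calL(X_1)}\lesssim\min\{\delta^{-1},\delta^{-3}\}$, because $AS(\delta)=A^{-2}A^3S(\delta)$. So the integral \eqref{eq:rep} converges absolutely in $L^p(\R_+\times\O;X_1)$, and its first term converges absolutely in $L^p(\R_+;X_1)$ for each $\omega$. In particular, $A$ may be moved under the integral in \eqref{eq:weak}, which proves \eqref{eq:lin}.

\smallskip
{\em Step 2:} The estimate in $L^p(\R_+\times\O;X_1)$.

Functions of $A$ commute with $I(\delta)$ and, being $\F_0$-measurable, with $J(\delta)$. Hence \eqref{eq:rep} yields
\begin{align*}
A(S*g)&=\int_0^\infty\varphi_1(\delta A)\,I(\delta)\,\varphi_1(\delta A)\,g\,\frac{d\delta}\delta,\\
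A(S\diamond G)&=\int_0^\infty\varphi_{\frac34}(\delta A)\,J(\delta)\,\varphi_{\frac34}(\delta A)\,A^{\frac12}G\,\frac{d\delta}\delta .
\end{align*}
We write each of these integrals in the form
$$\int_0^\infty\Phi(\delta)\,\frac{d\delta}\delta=\lim_{N\to\infty}\int_1^2\sum_{|n|\le N}\Phi(2^ns)\,\frac{ds}s$$
and apply Lemma \ref{lem:signs} to the sum. The operators $P_n$ and $Q_n$ are the pointwise multiplications by $\varphi_\alpha(2^nsA)$, and they satisfy the hypothesis of the lemma by \eqref{eq:uncond}. Using Lemma \ref{lem:IJ} for the first integral and \eqref{eq:half} for the second, we obtain
\begin{align}
\|A(S*g)\|_{L^p(\R_+;X_0)}&\lesssim\|g\|_{L^p(\R_+;X_0)}\quad\text{pointwise on }\O,\label{eq:DMR}\\
\|A(S\diamond G)\|_{L^p(\R_+\times\O;X_0)}&\lesssim\|G\|_{L^p(\R_+\times\O;\g(H,\Xh))}.\label{eq:SMR}
\end{align}
In view of \eqref{eq:graph}, this bounds the first term in \eqref{eq:linest}.

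\smallskip
{\em Step 3:} The maximal estimate.

We treat the two convolutions separately. In both cases \eqref{eq:trace} gives
$$\|U(t)\|_{\Xp}^p\eqsim\int_t^\infty\|AS(r-t)U(t)\|_{X_0}^p\,dr.$$
If $U=S*g$, then $S(r-t)U(t)=S*(\one_{(0,t]}g)(r)$ for $r>t$. By \eqref{eq:DMR} it follows that $\sup_t\|U(t)\|_{\Xp}\lesssim\|g\|_{L^p(\R_+;X_0)}$ pointwise on $\O$.

If $U=S\diamond G$, then for $r>t$, almost surely,
$$AS(r-t)U(t)=\int_0^tS(r-s)AG(s)\,dW_H(s)=\E(AU(r)\,|\,\F_t).$$
Let $D\subseteq\R_+$ be finite. Doob's inequality, applied for each fixed $r$, shows that
\begin{align*}
\E\max_{t\in D}\|U(t)\|_{\Xp}^p
&\lesssim\int_0^\infty\E\max_{t\in D,\ t<r}\|AS(r-t)U(t)\|_{X_0}^p\,dr\\
&\le\Big(\frac p{p-1}\Big)^p\int_0^\infty\E\|AU(r)\|_{X_0}^p\,dr.
\end{align*}
Let $D$ increase to a dense set. Since the paths are continuous, \eqref{eq:SMR} now completes the proof of \eqref{eq:linest}.

\smallskip
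{\em Step 4:} General $g$ and $G$.

As $X_1$ is dense in $X_0$ and in $\Xh$, we can approximate $g$ and $G$ by step processes of the above kind. The corresponding processes $U_k$ form a Cauchy sequence for the norm on the left of \eqref{eq:linest}. Their limit has continuous paths in $\Xp$ and satisfies \eqref{eq:lin} and \eqref{eq:linest}. It is a version of $U$, because \eqref{eq:BDG} gives $U_k(t)\to U(t)$ in $L^p(\O;X_0)$ for every $t$.
\end{proof}

Following \cite{NVW}, we write $K_p^*$ and $K_p^\diamond$ for the norms of the operators
\begin{align*}
g\mapsto S*g&:\quad L^p_\F(\R_+\times\O;X_0)\to L^p_\F(\R_+\times\O;X_1),\\
G\mapsto S\diamond G&:\quad L^p_\F(\R_+\times\O;\g(H,\Xh))\to L^p_\F(\R_+\times\O;X_1).
\end{align*}
They are finite by Theorem \ref{thm:lin}. Uniqueness for \eqref{eq:lin} will be used in the following local form.

\begin{lemma}\label{lem:local}
Let $U$ and $\tilde U$ have paths in $C([0,T];X_0)\cap L^1(0,T;X_1)$ and satisfy \eqref{eq:lin} on $[0,T]$ with data $(u_0,g,G)$ and $(u_0,\tilde g,\tilde G)$. If $g=\tilde g$ and $G=\tilde G$ on $[0,\tau]$ for a stopping time $\tau\le T$, then almost surely $U=\tilde U$ on $[0,\tau]$.
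\end{lemma}

\begin{proof}
Almost surely, $y=\int_0^\cdot(U-\tilde U)\,ds$ is a classical solution of $y'+Ay=0$, $y(0)=0$, on $[0,\tau]$. For $t\le\tau$ the function $s\mapsto S(t-s)y(s)$ has derivative zero on $[0,t]$, so $y(t)=0$.
\end{proof}

\begin{remark}\label{rem:H0}
The assumption $H\ne\{0\}$ was used only for \eqref{eq:DMR}. In the degenerate case $H=\{0\}$ there is no noise and the condition on $\J$ is empty. One then takes \eqref{eq:DMR} from the Dore--Venni theorem \cite{DV, PS}, which asserts it for every invertible sectorial operator on a UMD space satisfying $\|A^{is}\|\le Ce^{\sigma|s|}$ with $\sigma<\frac12\pi$. Everything else is unchanged.
\end{remark}

\section{The main result}\label{sec:main}

We fix $T>0$ and return to \eqref{SE}.

\medskip\noindent
{\bf Hypothesis (H).} Condition (HX) holds, $w+A$ satisfies (HA) for some $w\in\R$, and the following two conditions are fulfilled.
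\begin{enumerate}
\item[(HF)] The map $F:[0,T]\times\O\times X_1\to X_0$ is strongly measurable, and $F(\cdot,\cdot,x)$ is adapted for each $x\in X_1$. Uniformly in $(t,\omega)$ and $x,y\in X_1$,
\begin{align*}
\|F(t,\omega,x)-F(t,\omega,y)\|_{X_0}&\le L_F\|x-y\|_{X_1}+\tilde L_F\|x-y\|_{X_0},\\
\|F(t,\omega,x)\|_{X_0}&\le C_F(1+\|x\|_{X_1}).
\end{align*}
\item[(HB)] The map $B:[0,T]\times\O\times X_1\to\g(H,\Xh)$ has the same properties, with the norm of $\g(H,\Xh)$ on the left-hand sides and with constants $L_B$, $\tilde L_B$, $C_B$.
\end{enumerate}
The constants $K_p^*$ and $K_p^\diamond$ are those of $w+A$. As in \cite[Remark 4.1]{NVW}, the shift $w$ serves to make the operator invertible, and any admissible value may be used. The uniformity in \eqref{eq:graph} is discussed in Remark \ref{rem:uniform}.

\begin{definition}
A {\em strong solution} of \eqref{SE} is a strongly measurable adapted process $U:[0,T]\times\O\to X_0$ with almost all paths in $L^2(0,T;X_1)$ such that, for each $t\in[0,T]$, the identity \eqref{eq:lin} holds almost surely with $g=F(\cdot,U)+f$ and $G=B(\cdot,U)+b$.
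\end{definition}

The identity itself supplies a version of $U$ that is continuous in $X_0$, and we always use this version.

\begin{theorem}[{\cite[Theorem 4.5]{NVW}}]\label{thm:main}
Assume {\rm(H)}, let $p\in[2,\infty)$, and let $\J$ be $R$-bounded for $X=X_0$. Let $f\in L^p_\F((0,T)\times\O;X_0)$ and $b\in L^p_\F((0,T)\times\O;\g(H,\Xh))$, and suppose that
$$K_p^*L_F+K_p^\diamond L_B<1.$$
\begin{enumerate}[\rm(i)]
\item For every $u_0\in L^0_{\F_0}(\O;\Xp)$ there is exactly one strong solution $U$ of \eqref{SE} in $L^0_\F(\O;L^p(0,T;X_1))$. It belongs to $L^0_\F(\O;C([0,T];\Xp))$.
\item If $u_0\in L^p_{\F_0}(\O;\Xp)$, then
$$\|U\|_{L^p((0,T)\times\O;X_1)}+\|U\|_{L^p(\O;C([0,T];\Xp))}\le C\big(1+\|u_0\|_{L^p(\O;\Xp)}\big).$$
\item The solutions $U$ and $V$ with initial values $u_0,v_0\in L^p_{\F_0}(\O;\Xp)$ satisfy
$$\|U-V\|_{L^p((0,T)\times\O;X_1)}+\|U-V\|_{L^p(\O;C([0,T];\Xp))}\le C\|u_0-v_0\|_{L^p(\O;\Xp)}.$$
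\end{enumerate}
The constants $C$ do not depend on the initial values.
\end{theorem}

\begin{proof}
Replacing $A$ by $w+A$ and $F(t,x)$ by $F(t,x)+wx$ changes neither the equation nor $L_F$, so we may take $w=0$. In Steps 1--3 we assume that $u_0\in L^p_{\F_0}(\O;\Xp)$.

\smallskip
{\em Step 1:} Existence.

Let $E=L^p_\F((0,T)\times\O;X_1)$. By Theorem \ref{thm:lin}, with the integrands extended by zero beyond $T$, the formula
$$L(\phi):=Su_0+S*[F(\cdot,\phi)+f]+S\diamond[B(\cdot,\phi)+b]$$
defines a map from $E$ to $E$. Choose $\theta\in(0,1)$ and then $m>0$ such that
$$K_p^*L_F+K_p^\diamond L_B\le\theta,\qquad K_p^*\tilde L_F+K_p^\diamond\tilde L_B\le\theta m.$$
For $\lambda>0$ we give $E$ the equivalent norm
$$\nnn\phi\nnn:=\sup_{0<t\le T}e^{-\lambda t}N_t(\phi),\qquad
N_t(\phi):=\|\phi\|_{L^p((0,t)\times\O;X_1)}+m\|\phi\|_{L^p((0,t)\times\O;X_0)}.$$
Let $\phi,\psi\in E$ and
$$\Delta:=L(\phi)-L(\psi)=S*[F(\cdot,\phi)-F(\cdot,\psi)]+S\diamond[B(\cdot,\phi)-B(\cdot,\psi)].$$
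Multiplying the two integrands by $\one_{(0,t]}$ does not change $\Delta$ on $[0,t]$. Hence the Lipschitz conditions, combined with the definition of $K_p^*$ and $K_p^\diamond$ and with \eqref{eq:linest} respectively, give
$$\|\Delta\|_{L^p((0,t)\times\O;X_1)}\le\theta N_t(\phi-\psi),\qquad
\|\Delta(t)\|_{L^p(\O;X_0)}\le cN_t(\phi-\psi),$$
where $c$ does not depend on $t$, $\lambda$ or $u_0$. Integrating the second inequality, we find
$$\|\Delta\|_{L^p((0,t)\times\O;X_0)}\le c\Big(\int_0^te^{p\lambda s}\,ds\Big)^{\frac1p}\nnn\phi-\psi\nnn
\le c(p\lambda)^{-\frac1p}e^{\lambda t}\nnn\phi-\psi\nnn.$$
Therefore
\begin{equation}\label{eq:contr}
\nnn L(\phi)-L(\psi)\nnn\le\kappa\nnn\phi-\psi\nnn,\qquad\kappa:=\theta+mc(p\lambda)^{-\frac1p}.
\end{equation}
We fix $\lambda$ so large that $\kappa<1$. Then $L$ has a fixed point $U\in E$. By Theorem \ref{thm:lin}, $U=L(U)$ is represented by a strong solution with continuous paths in $\Xp$.

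\smallskip
{\em Step 2:} The estimates.

Let $V$ be the solution constructed in the same way from $v_0$. We have $U=L(U)-L(0)+L(0)$ and $U-V=L(U)-L(V)+S(u_0-v_0)$. By \eqref{eq:contr} and \eqref{eq:linest},
\begin{align*}
(1-\kappa)\nnn U\nnn&\le\nnn L(0)\nnn\lesssim1+\|u_0\|_{L^p(\O;\Xp)},\\
(1-\kappa)\nnn U-V\nnn&\le\nnn S(u_0-v_0)\nnn\lesssim\|u_0-v_0\|_{L^p(\O;\Xp)}.
\end{align*}
This bounds the first terms in (ii) and (iii). By (HF) and (HB) it also bounds the data $g$ and $G$ in the convolution formulas for $U$ and $U-V$. The bounds for the second terms then follow from \eqref{eq:linest}.

\smallskip
{\em Step 3:} Uniqueness.

Let $\tilde U$ be any strong solution with initial value $u_0$ and paths in $L^p(0,T;X_1)$. For $n\ge1$ put
$$\tau_n=T\wedge\inf\Big\{t\in[0,T]:\int_0^t\|\tilde U(s)\|_{X_1}^p\,ds\ge n\Big\},\qquad\chi=\one_{[0,\tau_n]}.$$
Then $\chi\tilde U\in E$. The processes $\tilde U$ and $L(\chi\tilde U)$ satisfy \eqref{eq:lin} with data that agree on $[0,\tau_n]$, so $\chi\tilde U=\chi L(\chi\tilde U)$ by Lemma \ref{lem:local}. The same holds for $U$. Thus
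$$\nnn\chi(U-\tilde U)\nnn\le\nnn L(\chi U)-L(\chi\tilde U)\nnn\le\kappa\nnn\chi(U-\tilde U)\nnn,$$
and $U=\tilde U$ on $[0,\tau_n]$. Almost surely $\tau_n=T$ for large $n$, so $U=\tilde U$.

\smallskip
{\em Step 4:} Initial values in $L^0_{\F_0}(\O;\Xp)$.

The random variable $\rho=(1+\|u_0\|_{\Xp})^{-1}$ is $\F_0$-measurable and takes values in $(0,1]$. Hence $U$ is a strong solution of \eqref{SE} if and only if $\rho U$ is a strong solution of the problem with the same operator $A$ and the data
$$\rho u_0,\qquad\rho f,\qquad\rho b,\qquad\rho F(t,x/\rho),\qquad\rho B(t,x/\rho).$$
These data satisfy our assumptions with the same constants, and $\rho u_0$ is bounded. Steps 1 and 3 apply to the new problem and prove (i).
\end{proof}

\begin{remark}\label{rem:uniform}
That the constant in \eqref{eq:graph} is independent of $\omega$ is not spelled out in Hypothesis (HA) of \cite{NVW}. It is used there when the domain and the interpolation spaces of $A(\omega)$ are identified with $X_1$, $\Xh$ and $\Xp$.

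Part (i) does not need this uniformity. Indeed, one can partition $\O$ into countably many sets in $\F_0$ on each of which it holds, and condition on these sets. This does not increase $K_p^*$, $K_p^\diamond$ or $R(\J)$.

Part (ii) is false without it. Let $\Lambda e_n=ne_n$ on $X_0=\ell^2$ and $X_1=\Dom(\Lambda)$. Let $N\ge2$ be an $\F_0$-measurable random integer, put $Px=x_1e_N$, and let
$$A=(1+N^{-\frac12}P)(\Lambda+N)(1-N^{-\frac12}P).$$
Since $P^2=0$, this operator is similar to $\Lambda+N$, its calculus is bounded uniformly in $\omega$, and
$$S(t)=e^{-t(\Lambda+N)}+N^{-\frac12}(e^{-(N+1)t}-e^{-2Nt})P.$$
The last term has norm at most $N^{1/2}e^{-Nt}$ in $\calL(X_0,X_1)$, so $K_p^*$ and $K_p^\diamond$ are finite. However, $\|S(1/N)e_1\|_{\Xp}^p\gtrsim N^{p/2-1}$, which need not be integrable if $p>2$.
\end{remark}

\subsection{Discussion}
We note two by-products of the proof.
\begin{enumerate}[(i)]
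\item For $H\ne\{0\}$, the UMD property enters only through \eqref{eq:BDG}. That inequality holds in all spaces with martingale type $2$ (see \cite{NVWsurvey}). Theorems \ref{thm:lin} and \ref{thm:main} therefore hold in every such space for which $\J$ is $R$-bounded.
\item Step 3 in the proof of Theorem \ref{thm:lin} uses neither the $H^\infty$-calculus nor $R$-boundedness. It shows that \eqref{eq:SMR} implies the maximal estimate in $\Xp$ whenever $A$ is invertible and $-A$ generates a bounded analytic semigroup.
\end{enumerate}
On the other hand, the longer argument of \cite{NVWsmr} also gives regularity in $H^{\theta,p}(0,T;[X_0,X_1]_{1-\theta})$ for $\theta<\frac12$. This is not part of Theorem \ref{thm:main}, and we do not reprove it.

\section{The case of $L^q$-spaces}

The $R$-boundedness of $\J$ is an assumption in Theorem \ref{thm:main}. To cover the formulation for $L^q$-spaces in the introduction of \cite{NVW} as well, we include its verification. Both the result and the argument are those of \cite[Section 3]{NVWsmr}.

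\begin{proposition}
Let $X$ be isomorphic to a closed subspace of $L^q(\OO,\mu)$, where $\mu$ is $\sigma$-finite and $q\in[2,\infty)$. If $p\in(2,\infty)$ or $p=q=2$, then $\J$ is $R$-bounded.
\end{proposition}

\begin{proof}
We may take $X=L^q(\OO)$, so that $\g(H,X)=L^q(\OO;H)$ with equivalent norms. If $p=q=2$, then $\J$ acts between Hilbert spaces and uniform boundedness suffices. Let $p>2$. We use the Burkholder inequality
$$\E\Big\|\int_0^\infty G\,dW_H\Big\|_{L^q(\OO)}^p\lesssim\E\|G\|_{L^q(\OO;L^2(\R_+;H))}^p$$
(see \cite{NVWumd}) and the Fefferman--Stein theorem \cite{FS}. The latter states that the operator $\mathcal Mv(t,x)=\sup_{\delta>0}\delta^{-1}\int_t^{t+\delta}|v(s,x)|\,ds$ is bounded on $L^{p_1}(\R_+;L^{q_1}(\OO))$ for $1<p_1<\infty$ and $1<q_1\le\infty$.

Given finitely many $G_n$ and $\delta_n$, put $g_n=\|G_n\|_H^2$ and $Y=L^{p/2}(\R_+;L^{q/2}(\OO))$. The Burkholder inequality, applied for each $t$, and the Kahane--Khintchine inequalities give
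\begin{align*}
\E_r\Big\|\sum_nr_nJ(\delta_n)G_n\Big\|^p&\lesssim\E\Big\|\sum_nI(\delta_n)g_n\Big\|_Y^{p/2},\\
\E_r\Big\|\sum_nr_nG_n\Big\|^p&\eqsim\E\Big\|\sum_ng_n\Big\|_Y^{p/2}.
\end{align*}
Let $p_1$ and $q_1$ be the exponents conjugate to $p/2$ and $q/2$. For $v\ge0$ in the unit ball of $L^{p_1}(\R_+;L^{q_1}(\OO))$, Fubini's theorem shows that
$$\int_{\R_+\times\OO}v\sum_nI(\delta_n)g_n\le\int_{\R_+\times\OO}(\mathcal Mv)\sum_ng_n\lesssim\Big\|\sum_ng_n\Big\|_Y.$$
Taking the supremum over $v$ completes the proof.
\end{proof}

\end{document}
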